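\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Arbitrary slow bonds along a membrane]{Hydrodynamic Limits for Exclusion Processes with arbitrary slow bonds along a membrane in dimension $\ge 2$}
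\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a region of the torus $\bb T^d$, $d\ge2$, whose boundary may be Lipschitz or even fractal. We study the symmetric exclusion process on $N^{-1}\bb T^d_N$ with arbitrary bounded exchange rates in a vanishing neighborhood of $\p\Lambda$ and rate one elsewhere. Along subsequences a diffusive hydrodynamic limit always exists. It is the heat equation with a transmission condition given by a measure on $\p\Lambda$ that vanishes on sets of capacity zero. The whole sequence converges for all initial profiles as soon as it does for the profile $\one_\Lambda$. When $\p\Lambda$ is $C^1$, every such measure occurs, so the possible hydrodynamic equations are completely classified. We also compute the measure for a large class of deterministic rates and, on a generically oriented $C^1$ membrane, for independent rates with an arbitrary bounded law depending on $N$. In general it is not determined by the mean rate.
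\end{abstract}

\maketitle

\section{Introduction}

In the symmetric exclusion process each bond of a graph carries a Poisson clock, and the contents of its two ends are swapped whenever the clock rings. On the discrete torus of side $N$, with all rates equal to one, the density of particles follows the heat equation on the time scale $N^2$, see \cite{kl}. Lowering the rates along a hypersurface creates a membrane. This paper determines which macroscopic equations such a membrane can produce.

In dimension one, resistances add in series, and very general conductances can be treated, see \cite{fl,fgn}. In higher dimension, Franco, Neumann and Valle \cite{fnv} considered a region $\Lambda$ with smooth boundary and exterior normal $\zeta$. They gave rate $|\zeta_j|/N$ to the bonds that cross $\p\Lambda$ in the $j$-th direction, a choice under which the discrete generator converges on explicit test functions. Franco and Tavares \cite{ft} gave all crossing bonds the rate $\alpha N^{-\beta}$. They found that the membrane is invisible for $\beta<1$, produces a Robin condition for $\beta=1$, and is impermeable for $\beta>1$. To our knowledge this is the most general result available for the model. A similar trichotomy holds for reservoirs on the boundary of a Lipschitz domain \cite{dps}. For general conductances, the hydrodynamic limit is known to follow from the homogenization of one random walk \cite{n,f,j}, but that problem then has to be solved for each environment.

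Here the rates have no prescribed form. They are arbitrary numbers in $[0,K]$ on the bonds within distance $o(1)$ of $\p\Lambda$, so the membrane may be thick on the lattice scale, perforated, or disordered. The region $\Lambda$ may be Lipschitz, or a von Koch snowflake.

Theorem \ref{main} says that all this microscopic structure reduces to one object, a measure $m$ on $\p\Lambda$ which we call the permeability. The hydrodynamic equation is $\p_t\rho=\mc L_m\rho$, where $\mc L_m$ is the operator of the form
\[
\int_{\bb T^d\setminus\p\Lambda}|\nabla f|^2\,du+\int_{\p\Lambda}[f]^2\,dm
\]
and $[f]$ is the jump of $f$. The measure vanishes on sets of capacity zero, and for a $C^1$ membrane there is no other restriction. It may be singular, or infinite on part of the membrane.

Theorems \ref{dilute} and \ref{random} compute $m$. A crossing bond of rate $\xi$ contributes $\xi/(1+r\xi)$, where $r$ is the resistance met by a current on its way to and from the bond. This correction is invisible at the critical scale of \cite{fnv,ft}, but it matters in general. For instance, in $d=2$, crossing bonds of rate one with probability $\alpha/N$, and of rate zero otherwise, have the critical mean rate of \cite{ft} and yet form an impermeable membrane.

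Our approach is variational and owes much to the theory of perforated domains. Measures of this class come from Dal Maso and Mosco \cite{dmm}. For the elliptic Neumann sieve in the continuum, near a $C^1$ hypersurface, compactness and the occurrence of all measures are proved by Dal Maso, Franzina and Zucco \cite{dfz}, building on Cortesani \cite{c}. Parts (a) and (c) of Theorem \ref{main} are modelled on these results, though the proofs do not use them. Part (b) has an analogue for Dirichlet problems in \cite{dg}. The correctors of Section \ref{s5} are of the kind introduced in \cite{cm}, and a random continuum sieve is treated in \cite{b}. Access resistances of finitely many point reservoirs for the exclusion process, including the planar value $\pi^{-1}\log N$, appear in \cite{bd}. The additional difficulty in our explicit formulas is that a pore is a single bond, so its effect depends on the staircase that a curved surface cuts out of the lattice.

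Section \ref{s2} contains the definitions and statements. Section \ref{s3} studies $\mc L_m$. In Section \ref{s4} we prove the hydrodynamic limit, and in Section \ref{s5} we compute the permeability and show that every measure occurs.

\section{Notation and Results}\label{s2}

Let $d\ge2$, $\bb T^d=\bb R^d/\bb Z^d$, $\bb T^d_N=(\bb Z/N\bb Z)^d$ and $\Omega_N=\{0,1\}^{\bb T^d_N}$. We write $\dl\cdot,\cdot\dr$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\bb T^d)$, and $H^1=H^1(\bb T^d)$. For a bond $e=[x,x+\be_j]$, let $u_e=(x+\be_j/2)/N\in\bb T^d$ and $\nabla_ef=f(x)-f(x+\be_j)$. Given rates $\xi_e=\xi^N_e$, put
\[
(L_NF)(\eta)=\sum_e\xi^N_e\,\big[F(\eta^e)-F(\eta)\big],
\]
where $\eta^e$ is $\eta$ with the values at the ends of $e$ swapped. Let $\eta_t$ be the process generated by $N^2L_N$, and $\bb P^N_{\mu_N}$ its law when $\eta_0$ has law $\mu_N$. The empirical measure is given by $\langle\pi^N_t,H\rangle=N^{-d}\sum_xH(x/N)\eta_t(x)$. The sequence $\mu_N$ is \emph{associated} to a Borel profile $\gamma:\bb T^d\to[0,1]$ if $\langle\pi^N_0,H\rangle\to\dl\gamma,H\dr$ in probability for all $H\in C(\bb T^d)$.

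\begin{definition}
A closed set $\Lambda\subset\bb T^d$ is admissible if both $U=\operatorname{int}\Lambda$ and $U=\Lambda^\complement$ are nonempty, admit a bounded linear extension operator $H^1(U)\to H^1$, and satisfy $|U\cap B(u,t)|\ge ct^d$ for some $c>0$, all $u\in\p\Lambda$ and all $t\le1$.
\end{definition}

By Lebesgue's density theorem, $\p\Lambda$ then has volume zero. Lipschitz regions are admissible. So is the von Koch snowflake, by the extension theorem for uniform domains \cite{jo}. Throughout the paper $\Lambda$ is admissible and, for some $K\ge1$ and $\delta_N\to0$,
\begin{equation}\label{rates}
0\le\xi^N_e\le K\ \text{ for all }e,\qquad \xi^N_e=1\ \text{ if }\dist(u_e,\p\Lambda)>\delta_N .
\end{equation}
The \emph{side} of a site $x$ is the one of $\Lambda$, $\Lambda^\complement$ that contains $x/N$. A bond is \emph{crossing} if its ends have different sides, and $\mc C_N$ is the set of crossing bonds.

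\subsection{The operator $\mc L_m$}

Capacity is taken with respect to the $H^1$ norm. Sets of capacity zero are called \emph{polar}, and ``q.e.'' means outside a polar set. Let
\[
g(t)=\log(2+1/t)\ \text{ if }d=2,\qquad g(t)=t^{2-d}\ \text{ if }d\ge3 .
\]
A finite measure $\nu$ has \emph{finite energy} if $\iint g(|u-u'|)\,\nu(du)\nu(du')<\infty$, or equivalently if it belongs to the dual of $H^1$. We use the following facts, see \cite[Sections 2.1, 2.2]{fot} and \cite[Theorem 6.2.1]{ah}.
\begin{itemize}
\item[(P1)] Each $v\in H^1$ has a Borel quasi-continuous version, unique q.e., which we always use. Quasi every point is a Lebesgue point of it.
\item[(P2)] A sequence converging in $H^1$ has a subsequence converging q.e.
\item[(P3)] Measures of finite energy vanish on polar sets. Each non-polar Borel set carries a nonzero measure of finite energy. A finite measure vanishing on polar sets is the increasing limit of restrictions of itself that have finite energy.
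\end{itemize}

Let $\mc H=H^1(\bb T^d\setminus\p\Lambda)$ and $D(f)=\int_{\bb T^d\setminus\p\Lambda}|\nabla f|^2du$. For $f\in\mc H$, let $f^{\ins},f^{\out}\in H^1$ extend its restrictions to $\operatorname{int}\Lambda$ and $\Lambda^\complement$, and set $[f]=f^{\ins}-f^{\out}$ on $\p\Lambda$. By (P1) and the volume condition, $[f]$ does not depend on the extensions, up to a polar set.

\begin{definition}
Let $\mf M$ be the set of Borel measures on $\p\Lambda$, with values in $[0,\infty]$, that vanish on polar sets. For $m\in\mf M$ put
\[
\mc E_m(f)=D(f)+\int[f]^2\,dm\quad\text{if }f\in\mc H,\qquad \mc E_m(f)=\infty\quad\text{if }f\in L^2\setminus\mc H .
\]
The domain $\mf D_m$ consists of those $f$ with $\mc E_m(f)<\infty$ for which there is $\mc L_mf\in L^2$ such that $\mc E_m(f,h)=-\dl\mc L_mf,h\dr$ whenever $\mc E_m(h)<\infty$. Two measures $m,m'$ are equivalent if $\int v^2dm=\int v^2dm'$ for all $v\in H^1$, that is, if $\mc E_m=\mc E_{m'}$.
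\end{definition}

\begin{theorem}\label{operator}
Let $m,m',m_k\in\mf M$.
\begin{itemize}
\item[(a)] $\mc L_m$ is self-adjoint and non-positive, and $\mc R_m=(\bb I-\mc L_m)^{-1}$ is compact. The semigroup $e^{t\mc L_m}$ preserves the set of $[0,1]$-valued functions.
\item[(b)] If $\mc E_{m_k}$ increases pointwise to $\mc E_m$, then $\mc R_{m_k}\to\mc R_m$ strongly.
\item[(c)] If $e^{t\mc L_m}\one_\Lambda=e^{t\mc L_{m'}}\one_\Lambda$ for all $t>0$, then $m$ and $m'$ are equivalent.
\end{itemize}
\end{theorem}

When $\p\Lambda$ is $C^1$, we denote its surface measure by $S$ and its exterior unit normal by $\zeta$. For $m=aS$ with $a$ bounded, $\mc L_m$ is the Laplacian off $\p\Lambda$ with the condition
\[
\p_\zeta f^{\ins}=\p_\zeta f^{\out}=a\,(f^{\out}-f^{\ins})\quad\text{on }\p\Lambda .
\]
The measure $m=0$ gives Neumann conditions on both sides, and $m=\infty S$ gives the Laplacian of $\bb T^d$.

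\subsection{The hydrodynamic equation}

A bounded measurable $\rho:\bb R_+\times\bb T^d\to\bb R$ is a weak solution of
\begin{equation}\label{edp}
\p_t\rho=\mc L_m\rho,\qquad\rho_0=\gamma,
\end{equation}
if $\dl\rho_t,H\dr-\dl\gamma,H\dr=\int_0^t\dl\rho_s,\mc L_mH\dr\,ds$ for all $t\ge0$ and $H\in\mf D_m$. The only weak solution is $\rho_t=e^{t\mc L_m}\gamma$, see Subsection \ref{uniq}.

\begin{definition}
The rates have permeability $m\in\mf M$ if, for every Borel profile $\gamma:\bb T^d\to[0,1]$, every sequence $\mu_N$ associated to $\gamma$, all $T,\delta>0$ and all $H\in C(\bb T^d)$,
\begin{equation}\label{HL}
\lim_{N\to\infty}\bb P^N_{\mu_N}\Big[\sup_{0\le t\le T}\big|\langle\pi^N_t,H\rangle-\dl\rho_t,H\dr\big|>\delta\Big]=0,
\end{equation}
where $\rho$ is the weak solution of \eqref{edp}. The same definition applies along a subsequence.
\end{definition}

\begin{theorem}\label{main}
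Let $\Lambda$ be admissible.
\begin{itemize}
\item[(a)] For any rates satisfying \eqref{rates}, every subsequence has a further subsequence along which the rates have a permeability $m\in\mf M$. It is unique up to equivalence.
\item[(b)] The whole sequence has a permeability if and only if, for the process started from $\eta_0(x)=\one_\Lambda(x/N)$, the expectation of $\langle\pi^N_t,H\rangle$ converges for all $t>0$ and $H\in C(\bb T^d)$.
\item[(c)] Suppose that $\p\Lambda$ is $C^1$, and let $0<a_N\to\infty$. Every $m\in\mf M$ is the permeability of a sequence of rates that equal one off $\mc C_N$ and are at most $a_N/N$ on $\mc C_N$.
\end{itemize}
\end{theorem}

\subsection{The permeability of a $C^1$ membrane}\label{ss23}

In this subsection $\p\Lambda$ is $C^1$ and $\xi^N_e=1$ for $e\notin\mc C_N$. Let $\mc G_N$ be the graph $\bb T^d_N$ without its crossing bonds, with unit conductances. Let $r^R_N(x)$ be the effective resistance in $\mc G_N$ between $x$ and $\{y:|y-x|_\infty\ge R\}$, and put
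\[
r_N(x)=\frac{\log N}{\pi}\ \text{ if }d=2,\qquad r_N(x)=r_N^{\lfloor\sqrt N\rfloor}(x)\ \text{ if }d\ge3 .
\]
For $b\in\mc C_N$ with ends $x$ and $y$, define
\[
r_b=r_N(x)+r_N(y),\qquad c_b=\frac{\xi_b}{1+r_b\,\xi_b}.
\]
Finally, let
\[
m_N=N^{2-d}\sum_{b\in\mc C_N}c_b\,\delta_{u_b},\qquad
I_N(\eps)=\iint_{0<|u-u'|\le\eps}g(|u-u'|)\,m_N(du)\,m_N(du').
\]

\begin{theorem}\label{dilute}
Suppose that $m_N$ converges weakly to a finite measure $m$ and that
\begin{equation}\label{D}
\lim_{\eps\to0}\limsup_{N\to\infty}I_N(\eps)=0 .
\end{equation}
Then $m\in\mf M$ and the rates have permeability $m$.
\end{theorem}

\begin{corollary}\label{weak}
If $\xi^N_b\le C/N$ on $\mc C_N$ and $N^{2-d}\sum_{b\in\mc C_N}\xi^N_b\delta_{u_b}\to m$ weakly, the permeability is $m$. If $N\min_{b\in\mc C_N}\xi^N_b\to\infty$, it is $\infty S$. The rates of \cite{fnv} have permeability $S$.
\end{corollary}

This covers the three regimes of \cite{ft}, where for $\beta=1$ the measure $m$ is $\alpha$ times the limiting density of crossing bonds. It also shows that $a_N\to\infty$ is needed in Theorem \ref{main}(c), since rates $O(1/N)$ only produce measures bounded by a multiple of $S$.

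\begin{remark}\rm
The test functions of \cite{fnv} are $h+\lambda\one_\Lambda$, with $h\in C^2(\bb T^d)$ and $\nabla h=-\lambda\zeta$ on $\p\Lambda$. They lie in $\mf D_S$, and $\mc L_S$ maps them to $\Delta h$, so we recover the integral identity obtained there for these functions. Their traces on $\p\Lambda$ are locally constant, so they are not a core for $\mc L_S$. The equation of \cite{fnv} should therefore be understood with the extension $\mc L_S$, rather than with the Friedrichs extension from those functions.
\end{remark}

For random rates we assume that
\begin{equation}\label{irr}
\text{for $S$-almost every $u$, $\zeta(u)$ is not a multiple of a vector of $\bb Z^d$.}
\end{equation}
This holds, for example, if $\Lambda$ is strictly convex. For $d\ge3$, a unit vector $\zeta$ and $s>0$, let $r(\zeta,s)$ be the effective resistance from $0$ to infinity in the graph induced on $\{z\in\bb Z^d:z\cdot\zeta<s\}$.

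\begin{theorem}\label{random}
Assume \eqref{irr}. For each $N$, let $\xi^N_b$, $b\in\mc C_N$, be independent copies of a random variable $\xi^N$ with values in $[0,K]$, and put
\[
\kappa_N(r)=N\,E\Big[\frac{\xi^N}{1+r\,\xi^N}\Big].
\]
If $d=2$, suppose that $\kappa_N(\frac2\pi\log N)\to\kappa\in[0,\infty]$, and set $a(\zeta)=\kappa\,(|\zeta_1|+|\zeta_2|)$. If $d\ge3$, suppose that $\kappa_N(r)\to\kappa(r)\in[0,\infty]$ for all $r\ge0$, and set
\[
a(\zeta)=\sum_{j=1}^d\int_0^{|\zeta_j|}\kappa\big(r(\zeta,s)+r(\zeta,|\zeta_j|-s)\big)\,ds .
\]
Then \eqref{HL} holds with $m=a(\zeta)S$, the limit being in probability with respect to the rates.
\end{theorem}

Any sequence of laws satisfies the assumption on $\kappa_N$ along a subsequence. As an example, let $\xi^N$ be one with probability $p_N$ and zero otherwise. For $d\ge3$ the critical scale is $p_N=\alpha/N$, and then $\kappa(r)=\alpha/(1+r)$. For $d=2$ it is $p_N=\alpha(\log N)/N$, and then $\kappa=\pi\alpha/2$.

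\section{The operator $\mc L_m$}\label{s3}

We start with a criterion for recognizing the jump term of $\mc E_m$. Representation theorems of this type are known, see \cite{dm83,aw}, and we prove the version that we need. A quadratic form is allowed to equal $+\infty$ outside a linear subspace. We write $v_\pm$ for the positive and negative parts of $v$.

\begin{lemma}\label{dini}
Let $\varphi_n$ be bounded quasi-continuous functions decreasing to $0$ q.e. There are uniformly bounded $z_n\in H^1$ with $z_n\ge\varphi_n$ a.e. and $z_n\to0$ in $H^1$.
\end{lemma}

\begin{proof}
Given $\eps\in(0,1)$, choose an open set $O$ of capacity less than $\eps^2$ such that the restrictions of the $\varphi_n$ to $O^\complement$ are continuous and decrease to $0$. Choose $z\in H^1$ with $0\le z\le1$, $z=1$ on $O$ and $\|z\|_{H^1}<\eps$. By Dini's theorem, $\varphi_n\le\eps+\|\varphi_1\|_\infty z$ for large $n$. Now let $\eps$ tend to zero slowly with $n$.
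\end{proof}

\begin{lemma}\label{repr}
Let $Q:H^1\to[0,\infty]$ be a lower semicontinuous quadratic form with
\begin{equation}\label{Q}
Q(v_+)+Q(v_-)\le Q(v)\ \text{ for all }v,\qquad Q(v)+Q(v')\le Q(v+v')\ \text{ for }v,v'\ge0 .
\end{equation}
Then $Q(v)=\int v^2dm$ for all $v\in H^1$, with $m$ of the form
\begin{equation}\label{form}
m(B)=\begin{cases}\int_{B\setminus Z}w^{-2}\,d\nu&\text{if $B\cap Z$ is polar,}\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
Here $w\in H^1$, $Z=\{w=0\}$, and $\nu$ is a finite measure vanishing on polar sets.
\end{lemma}

\begin{proof}
By lower semicontinuity, $V=\{Q<\infty\}$ is a Hilbert space with squared norm $\|v\|_{H^1}^2+Q(v)$. By \eqref{Q}, $V$ is a lattice, $Q(v,v')\ge0$ for nonnegative $v,v'\in V$, and $Q(v_+,v_-)=0$ for $v\in V$. Moreover $Q(|v|)=Q(v)$ on $H^1$, and $|v|\le|v'|$ implies $Q(v)\le Q(v')$.

Take a sequence $v_n\in V$ that is dense in $V$ for the $H^1$ norm. Put $w=\sum t_n(|v_n|\wedge1)$, where the $t_n>0$ are so small that $w\le 1$ and the series converges in $V$. Each $v_n$ vanishes q.e. on $Z=\{w=0\}$. By (P2), so does each $v\in V$.

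Let $\mc A$ be the algebra of bounded, Borel, quasi-continuous functions in $H^1$. For $\varphi\in\mc A$ we have $\varphi w\in V$, and $\ell(\varphi)=Q(\varphi w,w)$ is a positive linear functional. Suppose that $\varphi_n\downarrow0$ in $\mc A$, and take $z_n$ from Lemma \ref{dini}. The sequence $z_nw$ is bounded in $V$ and tends to $0$ in $L^2$, so it tends weakly to $0$ in both $V$ and $H^1$. Hence $\ell(\varphi_n)\le Q(z_nw,w)\to0$. By the Daniell--Stone theorem, $\ell(\varphi)=\int\varphi\,d\nu$ for a finite Borel measure $\nu$. Indicators of polar Borel sets lie in $\mc A$ and vanish a.e., so $\nu$ vanishes on these sets.

We claim that
\begin{equation}\label{square}
Q(\varphi w)=\int\varphi^2d\nu,\qquad\varphi\in\mc A .
\end{equation}
Fix $t>0$ and put $\psi_k=(1-|\varphi/t-k|)_+$ for $k\in\bb Z$. Then $\sum\psi_k=1$, $\sum kt\psi_k=\varphi$ and $|\sum(kt)^2\psi_k-\varphi^2|\le t^2$. The numbers $q_{kl}=Q(\psi_kw,\psi_lw)$ are nonnegative and symmetric, and they add up to $Q(w)$. They vanish for $|k-l|\ge2$, since then $\psi_k\psi_l=0$. Therefore
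\[
\ell\Big(\sum_k(kt)^2\psi_k\Big)-Q(\varphi w)=\frac{t^2}2\sum_{k,l}(k-l)^2q_{kl}\in\big[0,t^2Q(w)\big].
\]
Letting $t\to0$ gives \eqref{square}.

Define $m$ by \eqref{form} and let $v\in H^1$. If $v$ does not vanish q.e. on $Z$, both $Q(v)$ and $\int v^2dm$ are infinite. Suppose that it does. Both functionals are monotone in $|v|$ and lower semicontinuous on $H^1$, the second by (P2) and Fatou's lemma. We may thus assume that $v$ is bounded and nonnegative. Apply Lemma \ref{dini} to $(v-(nw-1)_+)_+$, and put $\bar v_n=(v-z_n)_+$. Then $\bar v_n\to v$ in $H^1$ and $0\le\bar v_n\le v\wedge(nw-1)_+$. In particular $\bar v_n=\varphi_nw$, where $\varphi_n=\bar v_n/(w\vee n^{-1})\in\mc A$ vanishes q.e. on $Z$. By \eqref{square}, $Q(\bar v_n)=\int\bar v_n^2dm$. Monotonicity and lower semicontinuity allow us to pass to the limit on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{operator}]
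(a) The convex functional $f\mapsto\int[f]^2dm$ is lower semicontinuous on $\mc H$, by (P2) and Fatou's lemma. Hence it is weakly lower semicontinuous, and $\mc E_m$ is lower semicontinuous on $L^2$. Thus $\mc E_m$ is a closed form. Its domain contains $H^1$ and is dense, so $\mc L_m$ is self-adjoint and non-positive. The extension operators and Rellich's theorem make the embedding $\mc H\subset L^2$ compact, so $\mc R_m$ is compact.

For $\lambda>0$, the function $\lambda(\lambda-\mc L_m)^{-1}\gamma$ is the minimizer of $\mc E_m(f)+\lambda\|f-\gamma\|^2$. Truncation does not increase $\mc E_m$, so this function takes values in $[0,1]$ when $\gamma$ does. The exponential formula transfers this property to the semigroup.

(b) Fix $H\in L^2$. The sequence $\mc R_{m_k}H$ is bounded in $\mc H$. By lower semicontinuity, each of its limit points $f$ in $L^2$ satisfies
\[
\mc E_{m_j}(f)+\|f-H\|^2\le\min_h\big\{\mc E_m(h)+\|h-H\|^2\big\}
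\]
for all $j$. Letting $j\to\infty$ gives $f=\mc R_mH$.

(c) Taking Laplace transforms, we see that $f_\lambda=\lambda(\lambda-\mc L_m)^{-1}\one_\Lambda$ is the same for $m$ and $m'$. Put $z_\lambda=\one_\Lambda-f_\lambda$, so that $|z_\lambda|\le1$ and $|[f_\lambda]|\le1$. We have
\begin{equation}\label{EL}
\lambda\dl z_\lambda,h\dr+D(z_\lambda,h)=\int[f_\lambda][h]\,dm\qquad\text{if }\mc E_m(h)<\infty,
\end{equation}
and likewise for $m'$. Let $v\in H^1$ be bounded, with $\int v^2dm<\infty$. The choice $h=v^2z_\lambda$ gives
\[
\lambda\|vz_\lambda\|^2+D(vz_\lambda)=\int z_\lambda^2|\nabla v|^2du+\int v^2[f_\lambda](1-[f_\lambda])\,dm\le D(v)+\frac14\int v^2dm .
\]
Hence $vf_\lambda\to v\one_\Lambda$ weakly in $\mc H$ as $\lambda\to\infty$. The function $h=v^2f_\lambda$ is allowed in \eqref{EL} for both measures, so $\int v^2[f_\lambda]^2dm'=\int v^2[f_\lambda]^2dm$. By weak lower semicontinuity,
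\[
\int v^2dm'\le\liminf_{\lambda\to\infty}\int v^2[f_\lambda]^2dm'\le\int v^2dm .
\]
Truncation extends this inequality to all $v\in H^1$, and the roles of $m$ and $m'$ can be exchanged.
\end{proof}

\section{Scaling Limit}\label{s4}

We identify a function on $\bb T^d_N$ with the function on $\bb T^d$ that is constant on the cubes of side $1/N$ centered at the points $x/N$. These functions form a subspace $X_N\subset L^2$, with orthogonal projection $\Pi_N$. Put
\[
\mc E_N(f)=N^{2-d}\sum_e\xi^N_e(\nabla_ef)^2\quad\text{if }f\in X_N,\qquad\mc E_N(f)=\infty\quad\text{otherwise}.
\]
On $X_N$ we have $\mc E_N(f)=-\dl f,N^2\bb L_Nf\dr$, where $\bb L_N$ generates the random walk with conductances $\xi^N_e$. Let $\mc R_N=(\bb I-N^2\bb L_N)^{-1}\Pi_N$.

Recall that $\mc E_N$ $\Gamma$-converges to $F$ if $\liminf\mc E_N(f_N)\ge F(f)$ whenever $f_N\to f$ in $L^2$, and if for each $f$ some such sequence satisfies $\mc E_N(f_N)\to F(f)$. All convergence statements from here on apply equally along subsequences.

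\begin{proposition}\label{p1}
If $\mc E_N$ $\Gamma$-converges to $\mc E_m$, then $\mc R_N\to\mc R_m$ strongly.
\end{proposition}

\begin{proposition}\label{p2}
Some subsequence of $\mc E_N$ $\Gamma$-converges to $\mc E_m$ for some $m\in\mf M$.
\end{proposition}

\begin{proposition}\label{p3}
If $\mc R_N\to\mc R_m$ strongly, then the rates have permeability $m$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
The three propositions give the existence claim in (a). Since $\p\Lambda$ has volume zero, the configurations $\one_\Lambda(\cdot/N)$ are associated to $\one_\Lambda$. So, along a subsequence with permeability $m$, the expectations in (b) converge to $\dl e^{t\mc L_m}\one_\Lambda,H\dr$. This proves necessity in (b) and, by Theorem \ref{operator}(c), uniqueness in (a). If the expectations converge along the whole sequence, Theorem \ref{operator}(c) shows that all subsequential permeabilities are equivalent. Then \eqref{HL} holds along the whole sequence.
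\end{proof}

\subsection{Compactness}

Let $D^\eps_N(f)$ be the sum of $N^{2-d}(\nabla_ef)^2$ over the bonds with $\dist(u_e,\p\Lambda)>\eps$. By \eqref{rates}, $D_N^\eps\le\mc E_N$ for large $N$. Set $D=\infty$ outside $\mc H$.

\begin{lemma}\label{bulk}
Let $f_N\in X_N$. If $f_N\to f$ in $L^2$, then $\lim_{\eps\to0}\liminf_ND^\eps_N(f_N)\ge D(f)$. If $\|f_N\|_\infty$ and $\mc E_N(f_N)$ are bounded, then $\{f_N\}$ is relatively compact in $L^2$.
\end{lemma}

\begin{proof}
Let $U_\eps=\{\dist(\cdot,\p\Lambda)>2\eps\}$. The vector with entries $N(f_N(\cdot+\be_j/N)-f_N)$ converges to $\nabla f$ in the sense of distributions. For large $N$, its squared norm in $L^2(U_\eps)$ is at most $D_N^\eps(f_N)$. This gives the first claim.

For the second, the multilinear interpolations of $f_N$ are bounded in $H^1(U_\eps)$, and they differ from $f_N$ by $O(1/N)$ in $L^2(U_\eps)$. By Rellich's theorem, $\{f_N\}$ is relatively compact in $L^2(U_{2\eps})$. It remains to note that the $f_N$ are uniformly bounded and that $|U_{2\eps}^\complement|\to0$ as $\eps\to0$.
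\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Since the resolvents are contractions, it suffices to consider a bounded function $H$. The function $f_N=\mc R_NH$ minimizes $\mc E_N(f)+\|f-H\|^2$. It satisfies $\|f_N\|_\infty\le\|H\|_\infty$ and $\mc E_N(f_N)\le\|H\|^2$, so $\{f_N\}$ is relatively compact. By $\Gamma$-convergence, each limit point minimizes $\mc E_m(f)+\|f-H\|^2$, and hence equals $\mc R_mH$.
\end{proof}

\subsection{Characterization of limit points}

\begin{proof}[Proof of Proposition \ref{p2}]
On a separable Hilbert space, any sequence of nonnegative quadratic forms has a $\Gamma$-convergent subsequence, and the limit is a lower semicontinuous nonnegative quadratic form \cite[Proposition 6.8, Theorems 8.5 and 11.10]{dm}. Let $F$ be such a limit of $\mc E_N$. By Lemma \ref{bulk}, $F\ge D$. So $F=\infty$ outside $\mc H$, and $G=F-D$ is a nonnegative quadratic form on $\mc H$, lower semicontinuous for the norm of $\mc H$.

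The rates are bounded, and only $o(N^d)$ of them differ from one. Hence $\mc E_N(h(\cdot/N))\to D(h)$ for smooth $h$, and $G(h)=0$. By lower semicontinuity $G$ vanishes on $H^1$. The Cauchy--Schwarz inequality for $G$ then yields
\begin{equation}\label{shift}
G(f+h)=G(f),\qquad f\in\mc H,\ h\in H^1 .
\end{equation}
The inequality $\mc E_N(f_+)+\mc E_N(f_-)\le\mc E_N(f)$ passes to the $\Gamma$-limit, and it is an equality for $D$. Therefore
\begin{equation}\label{sub}
G(f_+)+G(f_-)\le G(f),\qquad f\in\mc H .
\end{equation}

Put $Q(v)=G(v\one_\Lambda)$ for $v\in H^1$. This is a lower semicontinuous quadratic form, and \eqref{sub} gives the first inequality in \eqref{Q}. For the second, let $v,v'\ge0$ and consider
\[
f=v\one_\Lambda-v'\one_{\Lambda^\complement}=(v+v')\one_\Lambda-v' .
\]
Here $f_+=v\one_\Lambda$ and $f_-=v'-v'\one_\Lambda$. By \eqref{shift}, inequality \eqref{sub} reads $Q(v)+Q(v')\le Q(v+v')$.

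Lemma \ref{repr} now gives $Q(v)=\int v^2dm$. If $v$ is smooth and vanishes near $\p\Lambda$, then $v\one_\Lambda\in H^1$ and $Q(v)=0$. So $m$ is carried by $\p\Lambda$, and $m\in\mf M$. Finally, each $f\in\mc H$ equals $f^{\out}+(f^{\ins}-f^{\out})\one_\Lambda$, and \eqref{shift} gives $G(f)=\int[f]^2dm$.
\end{proof}

\subsection{Convergence of the empirical measure}

The fixed-time estimate below is the duality argument of Nagy \cite{n} and Faggionato \cite{f}. The use of a corrected test function follows \cite{j}.

\begin{proof}[Proof of Proposition \ref{p3}]
Put $P^N_t=e^{tN^2\bb L_N}\Pi_N$ and $P_t=e^{t\mc L_m}$. For $t>0$ we have $P^N_t=\phi(\mc R_N)$ and $P_t=\phi(\mc R_m)$, where $\phi(s)=e^{t-t/s}$ and $\phi(0)=0$. Approximating $\phi$ uniformly on $[0,1]$ by polynomials, we see that $P^N_t\to P_t$ strongly. This is also clear for $t=0$.

View $\eta_t$ as an element of $X_N$, so that $\|\eta_t\|\le1$. For continuous $H$, the difference $\langle\pi^N_t,H\rangle-\dl\eta_t,H\dr$ tends to zero uniformly. For $f\in X_N$, the process $\dl\eta_t,f\dr$ has drift $\dl\eta_t,N^2\bb L_Nf\dr$. The predictable quadratic variation of its martingale part grows at rate
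\begin{equation}\label{qv}
N^{2-2d}\sum_e\xi^N_e(\nabla_e\eta_t)^2(\nabla_ef)^2\le N^{-d}\mc E_N(f).
\end{equation}
Consequently $s\mapsto\dl\eta_s,P^N_{t-s}H\dr$ is a martingale, and
\[
\bb E^N_{\mu_N}\Big[\big(\dl\eta_t,H\dr-\dl\eta_0,P^N_tH\dr\big)^2\Big]\le N^{-d}\int_0^t\mc E_N(P^N_sH)\,ds\le\frac{\|H\|^2}{2N^d}.
\]
By density, $\dl\eta_0,f\dr\to\dl\gamma,f\dr$ in probability for all $f\in L^2$. Hence, for each $t$, $\dl\eta_t,H\dr$ converges in probability to $\dl\gamma,P_tH\dr=\dl\rho_t,H\dr$.

To make this uniform in time, fix $\tau>0$ and let $f_N=P^N_\tau H$. By the spectral theorem, $\|N^2\bb L_Nf_N\|\le\|H\|/\tau$ and $\mc E_N(f_N)\le\|H\|^2/\tau$. If $M^N$ is the martingale part of $\dl\eta_t,f_N\dr$, then for $s,t\le T$
\[
|\dl\eta_t-\eta_s,H\dr|\le2\|H-P^N_\tau H\|+\frac{|t-s|}\tau\|H\|+2\sup_{t'\le T}|M^N_{t'}| .
\]
The last term tends to zero in probability, by \eqref{qv} and Doob's inequality. The first tends to $2\|H-P_\tau H\|$, which is small with $\tau$. Since $t\mapsto\dl\rho_t,H\dr$ is continuous, convergence on a fine enough finite grid of times gives \eqref{HL}.
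\end{proof}

\subsection{Uniqueness of weak solutions}\label{uniq}

By Theorem \ref{operator}(a), $e^{t\mc L_m}\gamma$ is a bounded weak solution of \eqref{edp}, and $L^2$ has an orthonormal basis $F_n\in\mf D_m$ with $\mc L_mF_n=-\lambda_nF_n$. For any weak solution, the choice $H=F_n$ gives $\dl\rho_t,F_n\dr=e^{-\lambda_nt}\dl\gamma,F_n\dr$. This determines $\rho_t$.

\section{The permeability}\label{s5}

We now work in the setting of Subsection \ref{ss23}. Write $\Lambda=\{\Phi\le0\}$, with $\Phi\in C^1(\bb T^d)$ and $\nabla\Phi\ne0$ on $\p\Lambda=\{\Phi=0\}$, and extend $\zeta$ near $\p\Lambda$ as $\nabla\Phi/|\nabla\Phi|$. The letter $b$ always denotes a crossing bond. Since $\p\Lambda$ is locally a $C^1$ graph over a coordinate hyperplane,
\begin{equation}\label{count}
c\,(Nt)^{d-1}\le\#\{b:|u_b-u|\le t\}\le C\,(Nt)^{d-1}.
\end{equation}
The upper bound holds for all $u$ and $t\ge1/(2N)$, and the lower bound for $u\in\p\Lambda$ and $C/N\le t\le1$. Summing over dyadic annuli gives, for each $b$ and $t\le1$,
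\begin{equation}\label{dyadic}
\sum_{b':\,0<|u_b-u_{b'}|\le t}g(|u_b-u_{b'}|)\le C\,(Nt)^{d-1}g(t).
\end{equation}
Uniform continuity of $\nabla\Phi$ gives the following cone property. For each $s>0$ there is $\eps_0>0$ such that, if $u_0\in\p\Lambda$, $U\in\{\Lambda,\Lambda^\complement\}$ and $n$ is the unit normal at $u_0$ pointing into $U$, then
\begin{equation}\label{cone}
u\in U,\quad u,u'\in B(u_0,\eps_0),\quad(u'-u)\cdot n\ge s|u'-u|\quad\Longrightarrow\quad u'\in U .
\end{equation}

\subsection{Access resistances}

A \emph{flow} is a function $\theta$ on the bonds of $\mc G_N$. Its energy is $|\theta|_2^2=\sum_e\theta(e)^2$, and its divergence is defined by $\sum_e\theta(e)\nabla_ef=\sum_yf(y)\dv\theta(y)$. We write $|e-x|$ for the distance, in lattice units, from the midpoint of $e$ to $x$. The principles of Thomson and Dirichlet are used as in \cite[Chapter 2]{lp}. We also need the elementary bound
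\begin{equation}\label{conv}
\sum_e(1+|e-x|)^{1-d}(1+|e-y|)^{1-d}\le CN^{2-d}g\Big(\frac{1+|x-y|}N\Big).
\end{equation}

\begin{lemma}\label{flows}
Fix $\tau\in(0,1)$. There are constants $C_\tau$ and $R_\tau$ such that the following holds for every small enough $\eps>0$, all large $N$ and every end $x$ of a crossing bond.
\begin{itemize}
\item[(i)] There are a flow $\theta_x$ and a probability $p_x$, both supported on the side of $x$ within distance $2\eps N$ of $x$, such that $\dv\theta_x=\delta_x-p_x$ and
\[
|\theta_x(e)|\le\frac{C_\tau}{(1+|e-x|)^{d-1}},\qquad p_x\le\frac{C_\tau}{(\eps N)^{d}},\qquad|\theta_x|_2^2\le(1+\tau)\,r_N(x).
\]
\item[(ii)] Let $\ell_N=N/\log N$ if $d=2$, and $\ell_N=dR_\tau$ if $d\ge3$. There is $h_x:\bb T^d_N\to[0,1]$, supported on the side of $x$ within distance $\ell_N$ of $x$, with $h_x(x)=1$ and $\sum_{e\notin\mc C_N}(\nabla_eh_x)^2\le(1+\tau)/r_N(x)$.
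\item[(iii)] If $d\ge3$, then $r_N(x)\le C$ and $r(\zeta,s)\le C$, with $C$ depending only on $d$. For each fixed $R\ge R_\tau$ and large $N$, $r^R_N(x)\le r_N(x)\le(1+\tau)r^R_N(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{A basic flow.} Let $n$ be the normal pointing into the side of $x$, at a point of $\p\Lambda$ closest to $x/N$. Choose $s\in(0,1/(2\sqrt d))$ and a smooth probability density $\omega$ on the unit sphere, supported in $\{q:q\cdot n\ge s\}$. For different $n$ we use rotations of one density. If $d\ge3$, these choices do not depend on $\tau$. If $d=2$, we take $s$ small and $\omega$ almost uniform on the half circle, so that $\int\omega^2\le(1+\tau/2)/\pi$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. With $L=\eps N$, the vector field
\[
W(q)=\chi(|q|/L)\,\omega(q/|q|)\,q/|q|^d
\]
has divergence $\delta_0-\psi$, where $\psi\le CL^{-d}$ is a probability density supported in $L/2\le|q|\le L$.

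Let $y$ be a site on the side of $x$, at bounded distance from $x$. Choose $\be\in\{\pm\be_j\}$ with $\be\cdot n\ge1/\sqrt d$, and put $z=y+3d\,\be$. Let $\theta^0_y$ be the sum of two flows. The first is the unit flow along the segment from $y$ to $z$. The second assigns to each bond the flux of $W(\cdot-z)$ through the common face of the unit cubes centered at its ends.

If the cube centered at $y'$ meets the support of $W(\cdot-z)$, then $y'=z+q+q'$ with $q\cdot n\ge s|q|$ and $|q'|\le\sqrt d$. Hence
\[
(y'-y)\cdot n\ge2\sqrt d+s|q|\ge s|y'-y| .
\]
By \eqref{cone}, $\theta_y^0$ uses only sites on the side of $x$. By the divergence theorem, $\dv\theta^0_y=\delta_y-p^0_y$, where $p^0_y(y')$ is the integral of $\psi(\cdot-z)$ over the cube centered at $y'$. Clearly $|\theta^0_y(e)|\le C(1+|e-y|)^{1-d}$.

\emph{The case $d=2$.} Take $\theta_x=\theta^0_x$ and $p_x=p_x^0$. Since $|W(q)|\le C|q|^{-1}$ and $|\nabla W(q)|\le C|q|^{-2}$, comparison of sums with integrals gives
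\[
|\theta_x|_2^2\le\int_{|q|\ge1}|W|^2dq+C_\tau\le\frac{1+\tau/2}\pi\log N+C_\tau .
\]
This proves (i). For (ii), let $h_x(y)=(1-\log(|y-x|\vee1)/\log\ell_N)_+$ on the side of $x$, and $h_x=0$ on the other side. Apply \eqref{cone} at the other end of the crossing bond. It shows that the sites on the side of $x$ within distance $\ell_N+1=o(N)$ of $x$ lie in a sector of angle $\pi+o(1)$ with vertex at that end. Each such site $y\ne x$ contributes at most $(|y-x|^{-2}+C|y-x|^{-3})/(\log\ell_N)^2$ through its bonds $[y,y+\be_j]\notin\mc C_N$. The total is at most $(\pi+o(1))/\log N$.

\emph{The case $d\ge3$.} The sinks of $\theta^0_x$ are at distance of order $\eps N$ from $x$, so Thomson's principle gives $r_N(x)\le|\theta^0_x|_2^2\le C$. The same construction in a half space, with $L=\infty$, gives $r(\zeta,s)\le C$. By monotonicity, $1/(2d)\le r^R_N(x)\le r_N(x)$ for $1\le R\le\lfloor\sqrt N\rfloor$.

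Fix $R\ge2$, and let $\iota$ be the unit current in $\mc G_N$ from $x$ to $\{|y-x|_\infty\ge R\}$. Its energy is $r_N^R(x)$. Being acyclic, $\iota$ is the mean flow of a random self-avoiding path that follows its direction \cite[Section 3.1]{lp}. Let $J$ be uniform on $\{1,\dots,R\}$ and independent of the path. Stop the path at its first site $Y$ with $|Y-x|_\infty=J$. The mean flow $\iota'$ of the stopped path satisfies $|\iota'|\le|\iota|\le1$ on each bond, and $\dv\iota'=\delta_x-E[\delta_Y]$. Put
\[
\theta_x=\iota'+E[\theta^0_Y],\qquad p_x=E[p^0_Y].
\]
Let $(Y',J')$ be an independent copy of $(Y,J)$. By \eqref{conv},
\[
\big|E[\theta^0_Y]\big|_2^2\le C\,E\big[(1+|Y-Y'|)^{2-d}\big]\le C\,E\big[(1+|J-J'|)^{-1}\big]\le\frac{C\log R}R ,
\]
with $C$ independent of $R$. Since $r_N^R(x)\ge1/(2d)$, it follows that $|\theta_x|_2^2\le(1+\tau)r^R_N(x)$ once $R$ is at least some $R_\tau$. Thomson's principle gives $r_N(x)\le|\theta_x|_2^2$, which proves (iii). Taking $R=R_\tau$ proves (i). For (ii), let $h_x$ be the equilibrium potential between $x$ and $\{|y-x|_\infty\ge R_\tau\}$ on the component of $x$ in $\mc G_N$, and zero elsewhere. Its energy is $1/r_N^{R_\tau}(x)$.
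\end{proof}

\subsection{Deterministic rates}

Theorem \ref{dilute} follows from Propositions \ref{p1} and \ref{p3} together with the next result.

\begin{proposition}\label{gamma}
Under the hypotheses of Theorem \ref{dilute}, $m$ has finite energy and $\mc E_N$ $\Gamma$-converges to $\mc E_m$.
\end{proposition}

\begin{proof}
The atoms of $m_N$ are at most $KN^{2-d}$ if $d\ge3$, and at most $\pi/(2\log N)$ if $d=2$. So the off-diagonal part of $m_N\otimes m_N$ converges weakly to $m\otimes m$. By lower semicontinuity of the integrand,
\[
\iint_{|u-u'|<\eps}g(|u-u'|)\,m(du)\,m(du')\le\liminf_NI_N(\eps).
\]
Thus $m$ has finite energy, and $m\in\mf M$ by (P3).

\smallskip
\emph{Lower bound.} Let $f_N\to f$ in $L^2$ with $\mc E_N(f_N)$ bounded, so that $f\in\mc H$. Truncation does not increase $\mc E_N$, and $\mc E_m$ is lower semicontinuous. We may therefore assume that $f_N$, $f^{\ins}$ and $f^{\out}$ are uniformly bounded.

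Fix $\varphi\in C(\bb T^d)$, and $\tau,\eps$ as in Lemma \ref{flows}. If $b$ has ends $x$ and $y$ with $x/N\in\Lambda$, put
\[
\theta_b=\theta_x-\theta_y,\qquad A_b=\sum_z\big(p_x(z)-p_y(z)\big)f_N(z),\qquad q_b=c_b\,\varphi(u_b).
\]
Then $f_N(x)-f_N(y)=A_b+\sum_e\theta_b(e)\nabla_ef_N$. Also $|\theta_b|_2^2\le(1+\tau)r_b$, because $\theta_x$ and $\theta_y$ have disjoint supports. Let $\Theta=\sum_bq_b\theta_b$. On each crossing bond with $\xi_b>0$ use the inequality $\xi_bt^2\ge2q_bt-q_b^2/\xi_b$. Completing the square, we obtain
\[
N^{d-2}\mc E_N(f_N)\ge\sum_{e\notin\mc C_N}\big(\nabla_ef_N+\Theta(e)\big)^2-|\Theta|_2^2+\sum_{b:\,\xi_b>0}\Big(2q_bA_b-\frac{q_b^2}{\xi_b}\Big).
\]
The flows $\theta_b$ and $\theta_{b'}$ have disjoint supports if $|u_b-u_{b'}|>5\eps$. Hence, by \eqref{conv},
\[
N^{2-d}|\Theta|_2^2\le(1+\tau)N^{2-d}\sum_bq_b^2r_b+C_\tau\|\varphi\|_\infty^2I_N(5\eps).
\]
Moreover $\Theta(e)=0$ if $\dist(u_e,\p\Lambda)>3\eps$, and $q_b^2(r_b+1/\xi_b)=c_b\varphi(u_b)^2$. Therefore
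\begin{equation}\label{low}
\begin{split}
\mc E_N(f_N)\ge{}&D^{3\eps}_N(f_N)+2N^{2-d}\sum_bc_b\,\varphi(u_b)A_b\\
&-(1+\tau)\int\varphi^2dm_N-C_\tau\|\varphi\|^2_\infty I_N(5\eps).
\end{split}
\end{equation}

Let $j_\eps(u)$ be the average of $f^{\ins}-f^{\out}$ over $B(u,3\eps)$. Let $o_\eps(u)$ be the sum of the mean absolute deviations of $f^{\ins}$ and $f^{\out}$ from their averages over this ball. Both functions are continuous and uniformly bounded. By (P1), $j_\eps\to[f]$ and $o_\eps\to0$ q.e. on $\p\Lambda$, hence in $L^1(m)$. The cubes of the sites charged by $p_x$ lie in $B(u_b,3\eps)$ and, up to a volume $O(1/N)$, on the side of $x$. The same is true for $p_y$. So the bounds on $p_x$ and $p_y$ give
\[
|A_b-j_\eps(u_b)|\le C_\tau\,o_\eps(u_b)+C_\tau\,\eps^{-d}\big(\|f_N-f\|+O(1/N)\big).
\]
In \eqref{low}, let $N\to\infty$, then $\eps\to0$, then $\tau\to0$. By Lemma \ref{bulk} and \eqref{D},
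\[
\liminf_N\mc E_N(f_N)\ge D(f)+\int\big(2\varphi[f]-\varphi^2\big)\,dm .
\]
The supremum of the right side over $\varphi$ is $\mc E_m(f)$.

\smallskip
\emph{Upper bound.} If $\mc E_m(f)<\infty$, then $f=h+v\one_\Lambda$ with $h,v\in H^1$ and $v\in L^2(m)$. Truncating and mollifying, and using (P2) and dominated convergence, we can approximate $v$ by smooth functions in $H^1$ and $L^2(m)$ at once. By a diagonal argument, it suffices to treat smooth $h$ and $v$, with an error that vanishes with $\tau$.

Call $b$ \emph{strong} if $r_b\xi_b\ge\tau$, and \emph{weak} otherwise. Let $k_N$ be the maximum of the functions $c_b\,r_N(x)h_x$ over all strong bonds $b$ and their ends $x$, with $k_N=0$ if there are none. Since $c_br_b<1$, we have $0\le k_N\le1$. Put $w_N=1-k_N$ on the sites of $\Lambda$, and $w_N=k_N$ on the others. We claim that
\begin{equation}\label{up}
\limsup_NN^{2-d}\sum_e\xi_e\,v(u_e)^2(\nabla_ew_N)^2\le(1+\tau)\int v^2dm .
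\end{equation}

On a bond of $\mc G_N$, the squared gradient of a maximum is at most the sum of the squared gradients. By Lemma \ref{flows}(ii), we can therefore bound the energy of $w_N$ on $\mc G_N$ by charging $(1+\tau)c_b^2r_b$ to each strong bond $b$. This energy is located within distance $o(1)$ of $u_b$.

On a crossing bond $b$ with ends $x,y$ we have $|\nabla_bw_N|=|1-k_N(x)-k_N(y)|\le1$. So a weak bond costs at most $\xi_b\le(1+\tau)c_b$. Call a strong bond \emph{good} if $|\nabla_bw_N|\le1-c_br_b=c_b/\xi_b$. The total cost of a good bond is at most
\[
(1+\tau)c_b^2r_b+c_b^2/\xi_b\le(1+\tau)c_b .
\]
If $d=2$, every strong bond is good, since $c_br_b/2\le k_N\le1/2$ at both of its ends.

If $d\ge3$ and a strong bond $b$ is not good, there is another strong bond $b'$ with $|u_b-u_{b'}|\le(dR_\tau+1)/N$. As $c_{b'}\ge\tau/(2r_{b'})\ge\tau/C$, the quantity $N^{2-d}c_{b'}\,g(|u_b-u_{b'}|)$ is bounded below by a positive constant depending on $\tau$. So, for every $\eps>0$ and large $N$, the $m_N$-mass of the strong bonds that are not good is at most $C_\tau I_N(\eps)$. By \eqref{D} this mass tends to zero. Each such bond costs at most $2c_b+\xi_b\le Cc_b$. This proves \eqref{up}.

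Now let $f_N=h+vw_N$ on the lattice. Outside a neighborhood of $\p\Lambda$ containing $o(N^d)$ bonds, $f_N$ agrees with $f$. Hence $f_N\to f$ in $L^2$, and the bonds outside this neighborhood contribute $D(f)+o(1)$ to $\mc E_N(f_N)$. Inside it, $\nabla_ef_N=v(u_e)\nabla_ew_N+O(1/N)$, and the error terms have total energy $o(1)$. By \eqref{up} and Minkowski's inequality,
\[
\limsup_N\mc E_N(f_N)\le D(f)+(1+\tau)\int v^2dm .\qedhere
\]
\end{proof}

Fix an orthonormal basis $\{H_i\}$ of $L^2$. The distance $\mf d(A,B)=\sum_{i\ge1}2^{-i}\|(A-B)H_i\|$ metrizes strong convergence of contractions.

\begin{lemma}\label{compare}
For each $\delta>0$ there is $M$ with the following property. If $\xi^N\ge\tilde\xi^N$, and the forms of the rates $\tilde\xi^N$ $\Gamma$-converge to $\mc E_{\tilde m}$ with $\tilde m\ge MS$, then $\limsup_N\mf d(\mc R_N,\mc R_{\infty S})\le\delta$.
\end{lemma}

\begin{proof}
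Each subsequential $\Gamma$-limit $\mc E_m$ of $\mc E_N$ satisfies $\mc E_{MS}\le\mc E_m\le\mc E_{\infty S}$. Hence $0\le\mc R_m-\mc R_{\infty S}\le\mc R_{MS}-\mc R_{\infty S}\le\bb I$ as operators, and
\[
\|(\mc R_m-\mc R_{\infty S})H_i\|^2\le\dl H_i,(\mc R_{MS}-\mc R_{\infty S})H_i\dr .
\]
The right side tends to zero as $M\to\infty$, by Theorem \ref{operator}(b). Propositions \ref{p1} and \ref{p2} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weak}]
If $\xi_b\le C/N$, then $c_b=(1+o(1))\xi_b$ uniformly. Also $I_N(\eps)\le C\eps^{d-1}g(\eps)$, by \eqref{count} and \eqref{dyadic}. So Theorem \ref{dilute} applies.

Let $\psi$ be continuous and supported where $\zeta_j\ne0$. Summed over the crossing bonds of direction $j$, the terms $N^{1-d}\psi(u_b)$ form a Riemann sum for $\int\psi|\zeta_j|\,dS$. By uniform approximation, the convergence extends to $\psi=\varphi|\zeta_j|$ with $\varphi$ continuous. Thus the rates $M|\zeta_j|/N$ give $m=M\sum_j\zeta_j^2\,S=MS$. The case $M=1$ is the last claim. The second claim follows by comparison with these rates, using Lemma \ref{compare} and Proposition \ref{p3}.
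\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
We may assume $a_N\le\sqrt N$. Suppose first that $m$ has finite energy. Let $t=a_N^{-1/d}$. For $u\in\p\Lambda$, let $\sigma_u$ be the uniform probability on $\{b:|u_b-u|\le t\}$, and put
\[
\xi^N_b=N^{d-2}\int\sigma_u(b)\,m(du).
\]
By \eqref{count}, $\xi^N_b\le Ct^{1-d}/N\le a_N/N$ for large $N$. Hence $\max_br_b\xi_b\to0$, and $m_N\to m$ weakly. Furthermore,
\[
\sum_{b\ne b'}\sigma_u(b)\,\sigma_{u'}(b')\,g(|u_b-u_{b'}|)\le C\,g(|u-u'|).
\]
Indeed, if $|u-u'|\ge4t$ then $|u_b-u_{b'}|\ge|u-u'|/2$. Otherwise the sum is at most $Cg(6t)$, by \eqref{count} and \eqref{dyadic}. It follows that
\[
I_N(\eps)\le C\iint_{|u-u'|\le\eps+2t}g(|u-u'|)\,m(du)\,m(du'),
\]
which implies \eqref{D}. So $\mc R_N\to\mc R_m$ strongly.

Now let $m\in\mf M$ be arbitrary. Lemma \ref{repr} applies to $Q(v)=\int v^2dm$, so up to equivalence $m$ has the form \eqref{form}. Let $\mc F$ be the family of measures $m'\le m$ of finite energy. Then
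\[
Q(v)=\sup_{m'\in\mc F}\int v^2dm',\qquad v\in H^1 .
\]
Indeed, if $Z\cap\{v\ne0\}$ is not polar, (P3) provides a nonzero measure of finite energy on this set, and all its multiples belong to $\mc F$. Otherwise use the measures $(w^{-2}\wedge k)\one_{Z^\complement}\,\nu_k$, with $\nu_k\uparrow\nu$ as in (P3).

For each rational $q$, the open sets $\{v:\int v^2dm'>q\}$, $m'\in\mc F$, cover $\{Q>q\}$. Since $H^1$ is separable, countably many of them suffice. So a countable subfamily of $\mc F$ has the same supremum. As $\mc F$ is stable under the maximum of two measures, there are $m^k\in\mc F$ with $\mc E_{m^k}\uparrow\mc E_m$. By Theorem \ref{operator}(b), $\mf d(\mc R_{m^k},\mc R_m)\to0$. At scale $N$ use the rates constructed above for $m^{k(N)}$, where $k(N)\to\infty$ slowly enough. Then $\xi^N_b\le a_N/N$ and $\mf d(\mc R_N,\mc R_m)\to0$, and Proposition \ref{p3} applies. For the finitely many remaining $N$, take $\xi^N_b=0$.
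\end{proof}

\subsection{Random rates}

We first describe how the lattice sits relative to the membrane.

\begin{lemma}\label{equi}
Assume \eqref{irr}. Then $N^{1-d}\sum_b\delta_{u_b}\to\sum_j|\zeta_j|\,S$ weakly. If $d\ge3$ and $k:\bb R_+\to\bb R$ is bounded and Lipschitz, then
\[
N^{1-d}\sum_bk(r_b)\,\delta_{u_b}\longrightarrow\Big(\sum_{j=1}^d\int_0^{|\zeta_j|}k\big(r(\zeta,s)+r(\zeta,|\zeta_j|-s)\big)\,ds\Big)\,S .
\]
\end{lemma}

\begin{proof}
For $x/N$ in a fixed small neighborhood of $\p\Lambda$, put $s_N(x)=N\Phi(x/N)/|\nabla\Phi(x/N)|$. Uniformly for bounded $s_N(x)$ and bounded $z\in\bb Z^d$,
\begin{equation}\label{taylor}
s_N(x+z)=s_N(x)+z\cdot\zeta(x/N)+o(1),\qquad|s_N(x)|=N\dist(x/N,\p\Lambda)+o(1).
\end{equation}
We claim that $\Xi_N=N^{1-d}\sum_x\delta_{(x/N,\,s_N(x))}$ converges vaguely on $\bb T^d\times\bb R$ to $S(du)\,ds$.

For $t\ge1/N$ we have $\Xi_N(B(u,t)\times[-M,M])\le C_Mt^{d-1}$. So the sequence is vaguely relatively compact, and each limit point has the form $S(du)\,\Xi_u(ds)$ with $\Xi_u$ locally finite. Shifting $x$ by $\be_j$ and using \eqref{taylor}, we see that $\Xi_u$ is invariant under translation by $\zeta_j(u)$, for $S$-almost every $u$. By \eqref{irr} these numbers generate a dense subgroup of $\bb R$. Hence $\Xi_u=\lambda(u)\,ds$.

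The union of the cubes of the sites with $|s_N|\le M$ lies between the tubes around $\p\Lambda$ of half-widths $(M\pm d)/N$. The integral of a continuous $\varphi\ge0$ over the tube of half-width $t$ is $2t\int\varphi\,dS+o(t)$. Therefore $|\int\varphi\,(\lambda-1)\,dS|\le(d/M)\int\varphi\,dS$ for all large $M$. So $\lambda=1$, and the claim follows.

The bond $[x,x+\be_j]$ is crossing when exactly one of $s_N(x)$, $s_N(x+\be_j)$ is positive. In the limit this means that $s$ and $s+\zeta_j(u)$ have opposite signs, which defines an interval of length $|\zeta_j(u)|$. This proves the first statement.

For the second, fix $R$, and let $r^R(\zeta,s)$ be the resistance from $0$ to $\{|z|_\infty\ge R\}$ in $\{z\cdot\zeta<s\}$. Consider the closed set of pairs $(u,s)$ such that $s+z\cdot\zeta(u)=0$ for some $z\in\bb Z^d$ with $|z|_\infty\le R+1$. It is null for $S(du)\,ds$. Suppose that $(u,s)=(x/N,s_N(x))$ lies outside a fixed neighborhood of this set, that $N$ is large, and that $[x,x+\be_j]$ is crossing. By \eqref{taylor}, and the symmetry $z\mapsto-z$ for the exterior end,
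\[
r^R_N(x)+r^R_N(x+\be_j)=r^R\big(\zeta(u),|s|\big)+r^R\big(\zeta(u),|\zeta_j(u)|-|s|\big).
\]
The right side is locally constant off the null set. The claim therefore yields the second statement with all resistances taken at distance $R$. Let $R\to\infty$, using Lemma \ref{flows}(iii) and $r^R(\zeta,s)\uparrow r(\zeta,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
It suffices to prove that $\mf d(\mc R_N,\mc R_m)\to0$ in probability, since Proposition \ref{p3} then applies along almost surely convergent subsequences. Note that
\begin{equation}\label{kappa}
\frac{\kappa_N(0)}{1+Kr}\le\kappa_N(r)\le\kappa_N(0),\qquad|\kappa_N'(r)|\le K\kappa_N(0).
\end{equation}
So for $d\ge3$ the function $\kappa$ is either identically infinite, or bounded and Lipschitz. In the second case the convergence is locally uniform.

Suppose that $\kappa$ is finite. The $r_b$ are deterministic, and $E[c_b]=\kappa_N(r_b)/N\le C/N$. By Lemma \ref{equi}, $E[m_N]\to m$ weakly. The atoms of $m_N$ are independent and bounded by a deterministic $o(1)$. Hence the variance of $\int\varphi\,dm_N$ tends to zero for continuous $\varphi$, and $m_N\to m$ weakly in probability. By independence, \eqref{count} and \eqref{dyadic},
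\[
E[I_N(\eps)]\le C\eps^{d-1}g(\eps)\qquad\text{for all }N .
\]
Given $\delta>0$, choose $\eps_k\downarrow0$ with $\sup_NE[I_N(\eps_k)]\le\delta4^{-k}/2$. With probability at least $1-\delta/2$, we have $I_N(\eps_k)\le2^{-k}$ for all $k\ge1$. Thus there are sets $\mc B_N$ of environments, of probability at least $1-\delta$ for large $N$, such that every sequence of rates chosen from the $\mc B_N$ satisfies the hypotheses of Theorem \ref{dilute}. By Propositions \ref{gamma} and \ref{p1}, $\sup_{\mc B_N}\mf d(\mc R_N,\mc R_m)\to0$.

Suppose now that $\kappa$ is infinite, and fix $\delta,M>0$. Independently for each crossing bond, keep its rate with probability $M/\kappa_N(\frac2\pi\log N)$ if $d=2$, or $M/\kappa_N(0)$ if $d\ge3$, and otherwise replace it by zero. By \eqref{kappa} and the Arzel\`a--Ascoli theorem, any subsequence has a further subsequence along which the thinned rates fall under the finite case. By \eqref{kappa} and Lemma \ref{flows}(iii), their limit measure is at least $cMS$, with $c>0$ independent of $M$. Take $M$ large, and apply Lemma \ref{compare} on the event that the thinned rates belong to their set $\mc B_N$. Along this subsequence we eventually have $\mf d(\mc R_N,\mc R_{\infty S})\le2\delta$ with probability at least $1-\delta$. Since $\delta$ and the first subsequence were arbitrary, the proof is complete.
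\end{proof}

\end{document}
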